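\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\G}{\Gamma}

\begin{document}

\begin{center}
{\Large\bf The massless two-loop diagram with mirror-symmetric indices:\\
a one-fold series in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the massless two-loop propagator diagram whose indices are invariant under the exchange of its two internal vertices. The three independent indices and the dimension $D$ are arbitrary, and no line has to carry the index $1$ or $D/2-1$. The answer is a one-fold Mellin--Barnes integral, or equivalently one alternating series that converges for all complex values of the parameters away from its poles. In even dimensions it reduces to two products of $\G$-functions. The integral that governs the ${\rm O}(1/N^3)$ critical exponents of $\phi^4$-theory is a special case.
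\end{abstract}

\section{Basic Formulae}

Using the Gegenbauer polynomial technique \cite{CKT}, Kotikov \cite{K96,K01} expressed the massless two-loop propagator-type Feynman diagram (FD) through ${}_3F_2(1)$ series when two adjacent lines have the index $1$ or $\la=D/2-1$ (see also \cite{Kaz,BGK,KT}). A main application was the hardest integral in the ${\rm O}(1/N^3)$ critical exponents \cite{VPH,BK}. A reduction of the case with two non-adjacent unit lines, needed at $D=3$, was reported recently in \cite{CHS}.

Without such special lines, the known representations are two-fold Mellin--Barnes integrals \cite{BW,CHS} and double series \cite{MV,DIS,BGH}, which factorize at $D=2$ \cite{DIS}. Reviews are given in \cite{Rev}. To our knowledge, apart from cases that collapse to $\G$-functions, every known one-fold formula in general $D$ requires two special lines, up to the symmetries of the FD.

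Here we replace this requirement by a reflection symmetry of the indices. The new family has three free indices. It contains both examples worked out in \cite{K01}, each of which has only one free index. At $D=2$ it is the Dotsenko--Fateev integral with two integration points \cite{DF}, so our result extends that formula to every $D$. An extension of \cite{DF} to $D>2$ was also proposed in \cite{FP}; it is not used here. The new family does not contain the whole three-index class of \cite{K96}, and we do not reduce the FD with five unrelated indices.

We work in dimensional regularization and write
\[
h=\frac D2=\la+1,\qquad a(\al)=\frac{\G(h-\al)}{\G(\al)},\qquad (x)_m=\frac{\G(x+m)}{\G(x)} .
\]
The label $i$ runs over $0,1,2,3$, and $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Feynman parameters and the variables $\mu_i,X_i,Y_i$ below are integrated over positive values.\\

{\bf 1.} {\it One-loop integrals.} Let $Q_n(x)=(x-x_n)^2+m_n^2$ and $p_1+p_2=D$. One Feynman parameter gives
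\begin{equation}
\int\frac{d^Dx}{\pi^h}\frac1{Q_1^{p_1}Q_2^{p_2}}=\frac{\G(h)}{\G(p_1)\G(p_2)}\int_0^\infty\frac{\kappa^{p_2-1}\,d\kappa}{(m_1^2+\kappa T+\kappa^2m_2^2)^h},
\label{one}
\end{equation}
where $T=m_1^2+m_2^2+(x_1-x_2)^2$. For $m_1=0$ the right-hand side is
\begin{equation}
\frac{\G(h-p_1)}{\G(p_2)}\,(m_2^2)^{p_1-h}\,Q_2(x_1)^{-p_1}.
\label{one0}
\end{equation}

{\bf 2.} {\it An integral and a sum.} We need the Barnes-type form of the Nassrallah--Rahman integral \cite{NR}. For $t_0,\dots,t_4>0$ with sum $t$,
\begin{equation}
\int_{-\infty}^\infty\frac{d\sigma}{4\pi}\,
\frac{\prod_{n=0}^4|\G(t_n+\ii\sigma)|^2}{|\G(2\ii\sigma)\G(t+\ii\sigma)|^2}
=\frac{\prod_{n<n'}\G(t_n+t_{n'})}{\prod_{n=0}^4\G(t-t_n)} .
\label{NR}
\end{equation}
By dominated convergence this also holds at $t_4=0$.

We combine it with the following sum, valid for $\la>0$ and real $\sigma\ne0$:
\begin{equation}
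\sum_{m=0}^\infty(-1)^m\frac{(2\la)_m}{m!}
\left|\frac{\G(m/2+\ii\sigma)}{\G(m/2+h+\ii\sigma)}\right|^2
=4\left|\frac{\G(2\ii\sigma)}{\G(h+2\ii\sigma)}\right|^2 .
\label{sum}
\end{equation}

To prove (\ref{sum}), add $\eta>0$ to the argument of every $\G$-function shown in it, and call the two sides $f_\eta(\sigma)$ and $g_\eta(\sigma)$. On the left and on the right use, respectively, the first and the second form of
\[
\frac{\G(p)}{\G(p+h)}=\frac2{\G(h)}\int_0^1u^{2p-1}(1-u^2)^\la du=\frac1{\G(h)}\int_0^1u^{p-1}(1-u)^\la du .
\]
Call the variable in the conjugate factor $v$. The series has terms ${\rm O}(m^{-3})$ even at $\sigma=0$, so it may be summed under the integral, where it gives $(1+uv)^{-2\la}$. With $u=e^{-\xi-\tau}$ and $v=e^{-\xi+\tau}$ we obtain
\[
\{f_\eta,g_\eta\}=\frac8{\G^2(h)}\int_{-\infty}^\infty d\tau\,e^{-4\ii\sigma\tau}\{F_\eta(\tau),G_\eta(\tau)\},
\]
where
\begin{align*}
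F_\eta&=\int_{|\tau|}^\infty e^{-4\eta\xi}P^\la\,d\xi,& P&=1-\frac{\cosh^2\tau}{\cosh^2\xi},\\
G_\eta&=\int_{|\tau|}^\infty e^{-2\eta\xi}\tilde P^\la\,d\xi,& \tilde P&=1-2e^{-\xi}\cosh\tau+e^{-2\xi}.
\end{align*}
Both $P$ and $\tilde P$ increase from $0$ to $1$ on the range of $\xi$, and both satisfy the same equation
\[
\frac{\partial_\tau P}{\partial_\xi P}=-\frac{\sinh\tau}{\sqrt{\sinh^2\tau+P}} .
\]
Taking $P$, or $\tilde P$, as the integration variable, we see that $F'_\eta$ and $G'_\eta$ are bounded by $1$ in modulus. As $\eta\to0$ they have the same pointwise limit,
\[
-\la\sinh\tau\int_0^1\frac{P^{\la-1}\,dP}{\sqrt{\sinh^2\tau+P}} .
\]
The function $\sigma(f_\eta-g_\eta)$ is a constant multiple of the Fourier transform of $F'_\eta-G'_\eta$, so it tends to zero as a distribution. For $\sigma\neq0$ it also tends locally uniformly to $\sigma(f_0-g_0)$. This proves (\ref{sum}).\\

{\bf 3.} {\it A complete elliptic integral.} Let $q(C)=q^{(0)}+q^{(1)}C+q^{(2)}C^2$ be positive for $1\le C<C_*$ and vanish at $C_*$. The substitution $C=(1+q(1)y)/(1-q(1)y)$ gives
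\begin{equation}
{\cal E}[q]\equiv\int_1^{C_*}\frac{dC}{\sqrt{(C^2-1)\,q(C)}}
=\int_0^{y_*}\frac{dy}{\sqrt{y\,(1-2gy+g'y^2)}},
\label{ell}
\end{equation}
where
\[
g=q^{(0)}-q^{(2)},\qquad g'=q(1)\,q(-1),
\]
and $y_*$ is the smallest positive zero of $1-2gy+g'y^2$. Thus ${\cal E}[q]$ depends on $q$ only through $g$ and $g'$.

\section{Calculation of the mirror-symmetric FD}

For $z^2=1$, the general diagram is
\[
K(\nu_1,\dots,\nu_5)=\frac1{\pi^D}\int\frac{d^Dx\,d^Dy}
{x^{2\nu_1}\,y^{2\nu_2}\,(z-y)^{2\nu_3}\,(z-x)^{2\nu_4}\,(x-y)^{2\nu_5}} .
\]
It equals $(4\pi)^D$ times the coefficient function $C_f$ of \cite{K01}. {\it This section evaluates} the family symmetric under $x\leftrightarrow y$,
\[
M(\al_1,\al_2,\ga)=K(\al_1,\al_1,\al_2,\al_2,\ga).
\]
The other reflection, $0\leftrightarrow z$, reduces to this one by the tetrahedral symmetry of the FD \cite{Sym}:
\[
K(\al_1,\al_2,\al_2,\al_1,s)=M(\al_1,\al_2,3h-2\al_1-2\al_2-s).
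\]

Introduce
\begin{equation}
\al_3=D-\ga-\al_1-\al_2,\qquad b_0=\frac\ga2,\qquad b_j=h-\frac\ga2-\al_j .
\label{par}
\end{equation}
Then $\sum_ib_i=h$, $\al_j=b_k+b_l$ and $h-\al_j=b_0+b_j$.

{\it The first result} is that, for ${\rm Re}\,b_i>0$ and ${\rm Re}\,\ga<{\rm Re}\,h$,
\begin{equation}
M=\frac{\G(h)\,a(\ga)}{\prod_{j}\G^2(\al_j)}\;B,\qquad
B=\int_{-\infty}^\infty\frac{d\sigma}{2\pi}\,
\frac{\prod_{i=0}^3\G(b_i+\ii\sigma)\G(b_i-\ii\sigma)}{\G(h+2\ii\sigma)\G(h-2\ii\sigma)} .
\label{MB}
\end{equation}

{\it The second result} is an identity of meromorphic functions of $\al_1,\al_2,\ga$ and $D$:
\begin{equation}
\boxed{\;M=\frac12\,a(\ga)\,a(\al_1)\,a(\al_2)\,a(\al_3)
\sum_{m=0}^\infty(-1)^m\frac{(2\la)_m}{m!}\prod_{i=0}^3\frac{\G(b_i+m/2)}{\G(h-b_i+m/2)}\;}
\label{main}
\end{equation}

The integrand in (\ref{MB}) decays as $|\sigma|^{-3}e^{-2\pi|\sigma|}$. Because $\sum_ib_i=h$, the terms of (\ref{main}) are ${\rm O}(m^{-3})$, locally uniformly in all the parameters. The series therefore converges absolutely whenever no $2b_i$ is a non-positive integer.

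The even and the odd values of $m$ each give one well-poised ${}_6F_5(1)$. Terminating series of this type occur in Rahman's linearization formula for Jacobi polynomials \cite{Ra81}, which helped to suggest the form of (\ref{main}).

By analyticity it is enough to prove both results for real parameters with $b_i>0$, $\ga<h$ and $h>1$, and we assume this in steps 1--4. We shall write both sides of (\ref{MB}) as four-fold Mellin transforms and then show that the two densities coincide.\\

{\bf 1.} {\it The diagram as a Mellin transform.} Put $S=\al_1+\al_2+\al_3=D-\ga$ and $E(u)=u_1u_2+u_1u_3+u_2u_3$. In the manner of Symanzik's treatment of conformal integrals \cite{Sy}, we combine the two lines from $x$ to $0$ and $z$ with the trivial factor $1^{-\al_3}$:
\[
\frac1{x^{2\al_1}(z-x)^{2\al_2}}=\frac{\G(S)}{\prod_j\G(\al_j)}
\int\frac{d^3u\;\delta(1-u_1-u_2)\prod_ju_j^{\al_j-1}}{[(x-u_2z)^2+E(u)]^S} .
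\]
We do the same at the vertex $y$, with parameters $v_j$.

Since $\ga+S=D$, the $x$-integral is given by (\ref{one0}) and then the $y$-integral by (\ref{one}). In the latter,
\[
T=E(u)+E(v)+(u_2-v_2)^2=\sum_{j\ne k}u_jv_k ,
\]
where the last sum runs over all six ordered pairs. The rescaling $\kappa\to\kappa E(u)$ removes the overall power of $E(u)$. Absorbing $\kappa$ into $u$ then removes one $\delta$-function. Hence
\begin{equation}
M=\frac{\G(h)\,a(\ga)}{\prod_j\G^2(\al_j)}\;{\cal J},\qquad
{\cal J}=\int\frac{d^3u\,d^3v\;\delta(1-v_1-v_2)\prod_j(u_jv_j)^{\al_j-1}}
{\bigl[1+\sum_{j\neq k}u_jv_k+E(u)E(v)\bigr]^h} .
\label{J}
\end{equation}
It remains to show that ${\cal J}=B$.

Set
\[
u_j=w_je^{\psi_j},\qquad v_j=w_je^{-\psi_j},\qquad p_j=w_kw_l,\qquad \theta_j=\psi_k-\psi_l .
\]
The integral over a common shift of the $\psi_j$ removes the remaining $\delta$-function and gives $1$. The mirror symmetry enters at this point: the numerator depends only on the $p_j$, since $\prod_j(u_jv_j)^{\al_j}=\prod_jp_j^{2b_j}$. With $\theta_3=-\theta_1-\theta_2$ we find
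\[
{\cal J}=4\int\prod_jp_j^{2b_j-1}dp_j\int\frac{d\theta_1\,d\theta_2}
{\bigl[1+\sum_jp_j^2+2\sum_j(p_j+p_kp_l)\cosh\theta_j\bigr]^h} .
\]
Now write $p_j=\mu_j/\mu_0$. The bracket becomes $N/\mu_0^2$, where
\[
N=\sum_i\mu_i^2+2\sum_jA_j\cosh\theta_j,\qquad A_j=\mu_0\mu_j+\mu_k\mu_l .
\]
Inserting $1=2\int\delta(1-N)\,d\mu_0/\mu_0$, taken at fixed $p_j$, we obtain
\begin{equation}
{\cal J}=8\int\rho_1(\mu)\prod_i\mu_i^{2b_i-1}d\mu_i,\qquad
\rho_1=\int d\theta_1\,d\theta_2\;\delta(1-N).
\label{rho1}
\end{equation}

{\bf 2.} {\it The integral $B$ as a Mellin transform.} The integrand of $B$ is the squared modulus of
\[
\frac{\G(b_0+\ii\sigma)\G(b_1+\ii\sigma)\G(b_2+\ii\sigma)\G(b_3-\ii\sigma)}{\G(h+2\ii\sigma)} .
\]
The four arguments in the numerator add up to the one in the denominator. This ratio is therefore the Dirichlet integral
\[
\int d^4X\;\delta\Bigl(1-\sum_iX_i\Bigr)\Bigl(\frac{X_0X_1X_2}{X_3}\Bigr)^{\ii\sigma}\prod_iX_i^{b_i-1}.
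\]
Parseval's formula gives
\[
B=\int d^4X\,d^4Y\,\delta\Bigl(1-\sum_iX_i\Bigr)\delta\Bigl(1-\sum_iY_i\Bigr)
\delta\Bigl(\ln\frac{X_0X_1X_2Y_3}{Y_0Y_1Y_2X_3}\Bigr)\prod_i(X_iY_i)^{b_i-1}.
\]
Put $X_i=\mu_ie^{\varphi_i}$ and $Y_i=\mu_ie^{-\varphi_i}$. The Jacobian contributes $2^4$. The last $\delta$-function contributes $1/2$ and fixes $\varphi_3=\varphi_0+\varphi_1+\varphi_2$. After the integration over $\varphi_2$ we have
\begin{equation}
B=8\int\rho_2(\mu)\prod_i\mu_i^{2b_i-1}d\mu_i,\qquad
\rho_2=\int_{U,V>0}d\varphi_0\,d\varphi_1\;\delta(UV-W),
\label{rho2}
\end{equation}
where
\begin{gather*}
U=1-\mu_0e^{\varphi_0}-\mu_1e^{\varphi_1},\qquad
V=1-\mu_0e^{-\varphi_0}-\mu_1e^{-\varphi_1},\\
W=\mu_2^2+\mu_3^2+2\mu_2\mu_3\cosh(\varphi_0+\varphi_1).
\end{gather*}

{\bf 3.} {\it The two densities are equal.} We first describe the curves $N=1$ and $UV=W$.

The function $N(\theta_1,\theta_2)$ is strictly convex and even, and it grows at infinity. Its minimum is $(\sum_i\mu_i)^2$.

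The domain $U,V>0$ is convex and bounded, and it is non-empty only if $\mu_0+\mu_1<1$. On this domain $\ln W-\ln U-\ln V$ is strictly convex and even, and it tends to $+\infty$ at the boundary. Its minimum is $2\ln[(\mu_2+\mu_3)/(1-\mu_0-\mu_1)]$.

Hence both densities vanish for $\sum_i\mu_i>1$. For $\sum_i\mu_i<1$, each curve is a strictly convex oval, symmetric about the origin.

Let $(\varphi,\varphi')$ stand for $(\theta_1,\theta_2)$ in the first case and for $(\varphi_0,\varphi_1)$ in the second, and put $C=\cosh\varphi$. In both cases the argument of the $\delta$-function has the form
\[
L-R(\varphi)\,e^{\varphi'}-R(-\varphi)\,e^{-\varphi'},
\]
with
\begin{align*}
L_1&=1-\sum_i\mu_i^2-2A_1C, & R_1&=A_2+A_3e^{\varphi},\\
L_2&=1+\mu_0^2+\mu_1^2-\mu_2^2-\mu_3^2-2\mu_0C, & R_2&=\mu_1-\mu_0\mu_1e^{-\varphi}+\mu_2\mu_3e^{\varphi}.
\end{align*}
The discriminant $q=L^2-4R(\varphi)R(-\varphi)$ is a quadratic polynomial in $C$.

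The oval projects onto an interval $|\varphi|\le\varphi_*$. Above each interior point it has exactly two points, which are the two roots of a quadratic equation for $e^{\varphi'}$. There $q>0$, and each root contributes $q^{-1/2}$ to the $\varphi'$-integral. At $\varphi=\pm\varphi_*$ the roots merge and $q=0$. Therefore, in the notation of (\ref{ell}),
\begin{equation}
\rho_n=4\,{\cal E}[q_n],\qquad n=1,2 .
\label{rhoE}
\end{equation}

We now compare the invariants $g'$ and $g$. At $C=\pm1$ the discriminant factorizes as $(L-2R)(L+2R)$, which gives
\begin{align*}
q_1(\pm1)&=\bigl[1-(\mu_0\pm\mu_1+\mu_2\pm\mu_3)^2\bigr]\bigl[1-(\mu_0\pm\mu_1-\mu_2\mp\mu_3)^2\bigr],\\
q_2(\pm1)&=\bigl[(1\mp\mu_0-\mu_1)^2-(\mu_2\pm\mu_3)^2\bigr]\bigl[(1\mp\mu_0+\mu_1)^2-(\mu_2\mp\mu_3)^2\bigr].
\end{align*}
In both cases the product of the two values consists of the same eight linear factors:
\begin{equation}
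g'_1=g'_2=\prod_{\substack{\epsilon_i=\pm1\\ \epsilon_0\epsilon_1\epsilon_2\epsilon_3=1}}\Bigl(1+\sum_i\epsilon_i\mu_i\Bigr).
\label{inv1}
\end{equation}
Next, let $\varpi=\mu_0\mu_1\mu_2\mu_3$. Reading off the coefficients of $C^0$ and $C^2$, we get
\begin{align*}
g_1&=\Bigl(1-\sum_i\mu_i^2\Bigr)^2-4(A_1^2+A_2^2+A_3^2),\\
g_2&=(1+\mu_0^2+\mu_1^2-\mu_2^2-\mu_3^2)^2
-4(\mu_1^2+\mu_0^2\mu_1^2+\mu_2^2\mu_3^2+2\varpi)-(4\mu_0^2+16\varpi).
\end{align*}
On expansion,
\begin{equation}
g_1=g_2=1-2\sum_i\mu_i^2+\sum_i\mu_i^4-2\sum_{i<i'}\mu_i^2\mu_{i'}^2-24\varpi .
\label{inv2}
\end{equation}
Eqs.~(\ref{ell}) and (\ref{rhoE})--(\ref{inv2}) give $\rho_1=\rho_2$ for $\sum_i\mu_i\neq1$. Thus ${\cal J}=B$ by (\ref{rho1}) and (\ref{rho2}), and (\ref{MB}) follows from (\ref{J}).\\

{\bf 4.} {\it The series.} Multiply and divide the integrand of $B$ by $|\G(2\ii\sigma)|^2$ and insert (\ref{sum}). The $m$-th term is the integral (\ref{NR}) with parameters $(b_0,b_1,b_2,b_3,m/2)$, whose sum is $h+m/2$. Hence
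\[
B=\frac{\prod_{i<i'}\G(b_i+b_{i'})}{2\,\G(h)}
\sum_{m=0}^\infty(-1)^m\frac{(2\la)_m}{m!}\prod_i\frac{\G(b_i+m/2)}{\G(h-b_i+m/2)} .
\]
Termwise integration is allowed: apart from $(-1)^m$ all integrands are positive, and the series converges without the signs. Finally,
\[
\prod_{i<i'}\G(b_i+b_{i'})=\prod_j\G(\al_j)\G(h-\al_j),
\]
so (\ref{MB}) turns into (\ref{main}). This completes the proof of both results.\\

{\bf 5.} {\it In even dimensions} the series can be summed. At $D=2$ only the term $m=0$ survives:
\begin{equation}
M\big|_{D=2}=\frac12\,a(\ga)\prod_ja(\al_j)\prod_i\frac{\G(b_i)}{\G(1-b_i)} .
\label{D2}
\end{equation}
This is the Dotsenko--Fateev formula \cite{DF}.

Now let $\la$ be a positive integer. We telescope the sum in the manner of Gosper \cite{Go}. Put
\[
r=\frac{m+\la}2,\qquad \beta_i=b_i-\frac\la2,\qquad
H(r)=\prod_i\frac{\G(r+\beta_i)}{\G(r-\beta_i)},
\]
so that $\sum_i\beta_i=1-\la$. The coefficient $(2\la)_m/m!$ is an odd polynomial in $r$ of degree $2\la-1$. We look for a polynomial $Q$ of degree at most $2\la-2$, with $Q(1-r)=Q(r)$, such that
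\begin{equation}
Q(r+1)\prod_i(r+\beta_i)-Q(r)\prod_i(r-\beta_i)=\frac1{(2\la-1)!}\prod_{n=1-\la}^{\la-1}(2r+n).
\label{Q}
\end{equation}

The left-hand side is odd in $r$. If $Q$ is monic of degree $2d$, the left-hand side has degree at most $2d+3$, and the coefficient of $r^{2d+3}$ is $2(d+1-\la)$. This vanishes at $d=\la-1$. So the left-hand side maps the $\la$-dimensional space of such $Q$ into the $\la$-dimensional space of odd polynomials of degree at most $2\la-1$.

A non-zero element of the kernel would satisfy $Q(r+1)/Q(r)=\prod_i(r-\beta_i)/(r+\beta_i)$. The zeros and poles of $Q(r+1)/Q(r)$ match modulo integers, so some $\beta_0+\beta_i$ would be an integer. For generic indices, (\ref{Q}) therefore has a unique solution, and its coefficients are rational in the indices.

By (\ref{Q}), the $m$-th term of (\ref{main}) without its sign equals $Q(r+1)H(r+1)-Q(r)H(r)$. Since $H(r)\sim r^{2-2\la}$, the product $QH$ has a finite limit as $r\to\infty$. This limit cancels between even and odd $m$, and we are left with
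\begin{equation}
M=\frac12\,a(\ga)\prod_ja(\al_j)
\left[Q\Bigl(\frac{\la+1}2\Bigr)\prod_i\frac{\G(b_i+\frac12)}{\G(\la+\frac12-b_i)}
-Q\Bigl(\frac\la2\Bigr)\prod_i\frac{\G(b_i)}{\G(\la-b_i)}\right].
\label{even}
\end{equation}
Non-generic indices are reached by taking limits.\\

{\bf 6.} {\it The main example} is $D=4$. Here $Q$ is a constant, and (\ref{Q}) gives
\[
\frac1Q=\sum_{i<i'<i''}\beta_i\beta_{i'}\beta_{i''}=\prod_j(1-\al_j).
\]
For three arbitrary indices we thus have
\begin{equation}
M\big|_{D=4}=\frac{a(\ga)}2\prod_j\frac{a(\al_j)}{1-\al_j}
\left[\prod_i\frac{\G(\frac12+b_i)}{\G(\frac32-b_i)}-\prod_i\frac{\G(b_i)}{\G(1-b_i)}\right].
\label{D4}
\end{equation}

In terms of $s_n=\sum_i\beta_i^n$, the bracket equals
\[
\exp\Bigl(-2\sum_{n=3,5,\dots}\zeta(n)\frac{s_n}n\Bigr)
-\exp\Bigl(-2\sum_{n=3,5,\dots}(2^n-1)\zeta(n)\frac{s_n}n\Bigr).
\]
Because $s_1=0$, we have $s_3=3\prod_j(1-\al_j)$, and every $s_n$ with odd $n$ is divisible by $s_3$. Euler's constant cancels in the prefactor, since $\ga+\sum_j\al_j=4$. So every Taylor coefficient of $M|_{D=4}$ around unit indices is a polynomial in $\zeta(3),\zeta(5),\dots$ with rational coefficients. The leading one is the familiar $6\zeta(3)$.

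As a further check, setting $D=4$ and $\al_1=\al_2=1$ in (\ref{main}) gives
\[
M(1,1,\ga)=8\sum_{n=1}^\infty\frac{(-1)^{n+1}\,n}{[n^2-(\ga-1)^2]^2},
\]
which is Kazakov's result \cite{Kaz}.

\section{Applications}

\begin{itemize}
\item {\it A two-loop uniqueness relation.} Let $\ga+\al_1+\al_2+\al_3=D$. An inversion centred at $z_3$ gives
\[
\int\frac{d^Dx\,d^Dy}{\pi^D(x-y)^{2\ga}}\prod_{j=1}^3\frac1{(x-z_j)^{2\al_j}(y-z_j)^{2\al_j}}
=\frac{M(\al_1,\al_2,\ga)}{\prod_j(z_k-z_l)^{4b_j}} .
\]
Such a pair of vertices can therefore be replaced by a triangle inside any larger FD, with the coefficient (\ref{main}).

\item {\it Long-range models.} There all five lines carry the same non-integer index. The tetrahedron coefficient of the three-loop $\beta$-function is $\al_{I_4}=2\G^2(h)\,M(D/4,D/4,D/4)$, which was computed in \cite{BGH} numerically from double series. Eq.~(\ref{main}) gives, for any $D$,
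\[
\al_{I_4}=\G^2(h)\sum_{m=0}^\infty(-1)^m\frac{(D-2)_m}{m!}
\left[\frac{\G(D/8+m/2)}{\G(3D/8+m/2)}\right]^4 .
\]
The series terminates at $D=1$ and $D=2$, where it equals
\[
\pi\left[\frac{\G^4(1/8)}{\G^4(3/8)}+\frac{\G^4(5/8)}{\G^4(7/8)}\right]\approx330.0089,
\qquad \frac{\G^4(1/4)}{\G^4(3/4)}\approx76.6283 .
\]
These agree with the values $330.008919215(21)$ and $76.62828703(7)$ found in \cite{BGH}.

\item {\it The $1/N$ expansion of $\phi^4$-theory.}
\end{itemize}

We describe the last application in more detail. The integral required at ${\rm O}(1/N^3)$ \cite{VPH,BK,K01} is
\[
I(\la)=\frac{d}{d\Delta}\ln\Pi(\la,\Delta)\Big|_{\Delta=0},\qquad
\Pi(\la,\Delta)=M(1,\la,\la+\Delta).
\]
The earlier evaluation relies on the exact indices $1$ and $\la$ of the four outer lines. Eq.~(\ref{main}) instead gives
\[
M(1+\delta_1,\;\la+\delta_2,\;\la+\Delta)
\]
exactly in $\delta_1,\delta_2,\Delta$ and $D$. Both pairs of outer lines may thus be dressed with arbitrary anomalous dimensions.

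At $\delta_1=\delta_2=0$ the product of the four $a$-functions is $1$. With $n=m+\la$,
\begin{equation}
\Pi(\la,\Delta)=2\sum_{m=0}^\infty\frac{(-1)^m(2\la)_m}{m!\,(n^2-\Delta^2)}\,
\frac{\G(\frac{n+\Delta}2)\,\G(\frac{n-\Delta}2+1-\la)}{\G(\frac{n-\Delta}2+1)\,\G(\frac{n+\Delta}2+\la)} .
\label{Pi}
\end{equation}
Differentiating term by term, we obtain
\begin{equation}
I(\la)=\frac1{2\sum_mc_m}\sum_{m=0}^\infty c_m
\Bigl[\Psi\bigl(\tfrac n2\bigr)+\Psi\bigl(\tfrac n2+1\bigr)-\Psi\bigl(\tfrac n2+1-\la\bigr)-\Psi\bigl(\tfrac n2+\la\bigr)\Bigr],
\label{I}
\end{equation}
where $\Psi=\G'/\G$ and
\[
c_m=\frac{(-1)^m(2\la)_m}{m!\,n^3}\,\frac{\G(n/2+1-\la)}{\G(n/2+\la)} .
\]
At $D=3$ one has $c_m=(-1)^m/n^3$ and $\Pi(1/2,0)=\pi^3$. The first few terms of (\ref{I}), summed by hand, give $-1.171$. This agrees with the known value $2\ln2-7\zeta(3)/(2\zeta(2))$ \cite{VPH,BK}.

\end{document}
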